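\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cant}{\mathfrak{C}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Invariable generation and minimal sets]{Invariable Generation and Minimal Sets of Rearrangement Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perego and Tarocchi proved that CO-transitive subgroups of rearrangement groups are not invariably generated.
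We remove the transitivity assumption: every invariably generated subgroup of a rearrangement group acts on each of its minimal sets through a locally finite group.
In particular it preserves a probability measure and, if it is finitely generated and infinite, it virtually maps onto $\Z$.
We also show that CO-transitivity is no obstruction outside of rearrangement groups: the simple commutator subgroup of the golden ratio Thompson group $V_\tau$ is invariably generated by two elements.
\end{abstract}

\maketitle

\section{Introduction}

A subset $S$ of a group $G$ \textbf{invariably generates} $G$ if it generates $G$ however its elements are replaced by conjugates $s^g=g^{-1}sg$, with $g$ depending on $s$.
A group with such a subset is \textbf{invariably generated} (\textbf{IG}).
Equivalently, none of its proper subgroups meets all conjugacy classes.

The property was studied by Wiegold \cite{Wie} and named by Dixon \cite{Dix}.
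It holds for virtually solvable groups and fails for non-elementary convergence groups (\cite{Gel}).
Gelander, Golan and Juschenko showed in \cite{GGJ} that it holds for Thompson's group $F$ and fails for $T$ and $V$.

These three groups are among the rearrangement groups $G_\mathcal{X}$ of Belk and Forrest (\cite{BF}), each of which acts on a compact limit space $X$.
An action is \textbf{CO-transitive} if every proper compact set can be mapped into every non-empty open set.
The Main Theorem of Perego and Tarocchi in \cite{PT} states that no CO-transitive subgroup of a rearrangement group is IG.

Our goal is a theorem about all subgroups of rearrangement groups.
Recall that a \textbf{minimal set} is a non-empty closed invariant set in which every orbit is dense, and that every action on a compact space has one.

\begin{maintheorem}\label{THM main}
An invariably generated subgroup of a rearrangement group $G_\mathcal{X}$ acts on each of its minimal sets in $X$ through a locally finite group.
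\end{maintheorem}

One cannot replace ``locally finite'' with ``finite'', as the dyadic rotations form an abelian subgroup of $T$ that acts minimally on the circle.
The theorem gives the following tests.

\begin{corollary}\label{COR dynamical}
A subgroup $G$ of $G_\mathcal{X}$ is not invariably generated in each of these cases:
\begin{enumerate}
\item $G$ acts minimally on $X$ and has an element of infinite order;
\item $G$ preserves no Borel probability measure on $X$;
\item $G$ is finitely generated and has no finite orbit in $X$.
\end{enumerate}
\end{corollary}

A CO-transitive subgroup satisfies both (1) and (2), so either case contains the theorem of \cite{PT}.
They also cover minimal actions that are not CO-transitive, like that of $T\wr S_2$ on two circles in \cite[Section 3]{PT}.
Note that it would not help to pass to a subgroup of finite index, since invariable generation is not inherited by such subgroups (\cite{GLa,Min}).

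Since the Main Theorem assumes nothing about the action, it has purely algebraic consequences.

\begin{corollary}\label{COR algebraic}
Let $G$ be an invariably generated group that embeds in a rearrangement group, for instance in $V$.
\begin{enumerate}
\item If $G$ is finitely generated and infinite, then a finite index subgroup of $G$ maps onto $\Z$.
\item If $G$ is simple, then it is locally finite.
\end{enumerate}
\end{corollary}

One might instead try to improve the theorem of \cite{PT} by keeping CO-transitivity and allowing more general homeomorphisms.
This fails already for close relatives of $V$.

\begin{theorem}\label{THM examples}
The following groups act CO-transitively on a Cantor set and are invariably generated:
\begin{enumerate}
\item the R\"over--Nekrashevych group of the binary adding machine, by three elements;
\item the golden ratio Thompson group $V_\tau$ and its commutator subgroup, each by two elements.
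\end{enumerate}
\end{theorem}

By \cite{BNR}, the group $[V_\tau,V_\tau]$ is simple and has index two in $V_\tau$, which is of type $F_\infty$ (see the Introduction there).
Thus an infinite finitely presented simple group can be invariably generated by two elements, as every finite simple group is (\cite{KLS}).
Together with Corollary \ref{COR algebraic}, this also shows that $V_\tau$ embeds in no rearrangement group.

Weakly wandering sets and the final ping-pong argument come from \cite{GGJ,PT}.
The contraction onto finite sets that replaces CO-transitivity comes from work on the dynamical Tits alternative (\cite{HM,MM,Gil}).
The difficulty is that the points of such a finite set may be exchanged by the very element that we wish to conjugate, so that no neighborhood of the set is weakly wandering.
The new step (Lemma \ref{LEM twins} and Proposition \ref{PROP wandering}) shows that, for a generic finite set, all these exchanges belong to a single closed equivalence relation with finite classes.

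A recent preprint of Neelam, Perego and Tarocchi \cite{NPT} also concerns invariable generation of groups of homeomorphisms.
We have not been able to consult its text, so we cannot offer a precise comparison.
Its bibliography suggests that it treats self-similar extensions of rearrangement groups, and we claim no priority for the CO-transitive cases of Theorem \ref{THM criterion} and Remark \ref{RMK Rover}.

\section{Rearrangement Groups}

We refer to \cite{BF} or \cite[Section 2]{PT} for replacement systems, which we assume to be expanding.
All groups act on the left.

\subsection{Addresses and cones}

The finite addresses of a replacement system $\mathcal{X}$ form a locally finite rooted tree, in which each vertex other than the root has at least two children.
Its boundary $\Omega$ is the space of infinite addresses.
Those that begin with a given non-empty address $w$ form a \textbf{cone} of \textbf{depth} $|w|$.

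The group $G_\mathcal{X}$ is countable and acts faithfully on $\Omega$, and the quotient map $\Omega\to X$ is continuous and equivariant.
Each $g\in G_\mathcal{X}$ acts on every sufficiently deep cone as a \textbf{prefix exchange} $w\xi\mapsto w'\xi$ onto another cone.
For $x$ in such a cone we put $\lambda(g,x)=|w'|-|w|$.
Then
\[
\lambda(gh,x)=\lambda(g,hx)+\lambda(h,x).
\]
If $gx=x$ and $\lambda(g,x)=0$, then $g$ is the identity near $x$.

\subsection{Dynamics of a rearrangement}

\begin{definition}\label{DEF type}
A homeomorphism $g$ of a compact metrizable space $Y$ is of \textbf{Thompson type} if there are a power $f=g^m$ with $m\geq1$, a clopen set $Q$ and a finite set $E\subseteq Q$ such that:
\begin{itemize}
\item $f$ fixes $(Y\setminus Q)\cup E$ pointwise;
\item if $K\subseteq Q\setminus E$ is compact and $O$ is a neighborhood of $E$, then $f^n(K)\subseteq O$ whenever $|n|$ is large enough.
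\end{itemize}
\end{definition}

This property passes to the restriction of $g$ to a closed invariant set $\Lambda$, by taking $Q\cap\Lambda$ and $E\cap\Lambda$.

\begin{lemma}\label{LEM type}
Every rearrangement is of Thompson type on $\Omega$.
\end{lemma}

\begin{proof}
A rearrangement $g$ is an almost automorphism of the tree of addresses.
We use the following consequence of the theory of revealing pairs (\cite{Bri,GLe}), stated for all locally finite rooted trees in \cite[Section 2]{Gil}.
The boundary is a disjoint union of $g$-invariant clopen sets $P$ and $Q$ such that a positive power of $g$ is an isometry of $P$ for the visual metric, the set $E$ of periodic points in $Q$ is finite, and $g^n$ maps any compact subset of $Q\setminus E$ into any neighborhood of $E$ when $|n|$ is large.

For large $N$, the isometric power permutes the cones of depth $N$ in $P$ by prefix exchanges.
A further power therefore fixes $P\cup E$ pointwise.
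\end{proof}

\subsection{Torsion actions}

Torsion subgroups of $V$ are locally finite (\cite{Rov}, see also \cite{LW}).
We need the version for closed invariant sets, which is implicit in \cite{Gil}, and we include a direct proof.

\begin{lemma}\label{LEM torsion}
Let $G\leq G_\mathcal{X}$ preserve a closed set $\Lambda\subseteq\Omega$ without isolated points.
If the image of $G$ in $\Homeo(\Lambda)$ is a torsion group, then this image is locally finite.
\end{lemma}

\begin{proof}
We may assume that $G$ has a finite symmetric generating set $S$.
Choose $N,L\geq1$ such that each $s\in S$ is a prefix exchange on all cones of depth at least $N$ and satisfies $|\lambda(s,\cdot)|\leq L$.
Let $r$ be the number of cones of depth $N$.

Suppose that $\lambda(s_n\cdots s_1,x)>rL$ for some $s_i\in S$ and $x\in\Lambda$.
For $0\leq t\leq n$ put $x_t=s_t\cdots s_1x$ and $\ell_t=\lambda(s_t\cdots s_1,x)$.
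List as $t_0<\dots<t_k=n$ the indices $t$ such that $\ell_v>\ell_t$ for all $v>t$.
Then $\ell_{t_0}\leq0$ and $\ell_{t_{j+1}}=\min_{v>t_j}\ell_v\leq\ell_{t_j}+L$, so $k>r$.
Hence there are listed indices $t<u$ with $x_t$ and $x_u$ in the same cone $C$ of depth $N$.

By induction on $v>t$, the element $s_v\cdots s_{t+1}$ maps $C$ by a prefix exchange onto the cone of depth $N+\ell_v-\ell_t$ around $x_v$.
For $v=u$ we get an element $h$ that maps $C$ by a prefix exchange onto a proper subcone.
The diameter of $h^i(C)$ tends to $0$ and $C\cap\Lambda$ is infinite, so $h$ has infinite order on $\Lambda$, a contradiction.

Taking inverses too, we conclude that $|\lambda|\leq rL$ on $G\times\Lambda$.
The same induction now shows that each element of $G$ maps each cone of depth $N+rL$ meeting $\Lambda$, by a prefix exchange, onto a cone of depth at most $N+2rL$.
This leaves finitely many possible restrictions to $\Lambda$.
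\end{proof}

\section{Finite Contraction}\label{SEC contraction}

In this Section and the next one, $G$ is a group acting minimally on an infinite compact metric space $Y$.
In particular, $Y$ has no isolated points and all orbits are infinite.
We will use \textbf{Neumann's Lemma} (\cite{Neu}): if all orbits of a group action are infinite, then any finite set has a translate disjoint from any other given finite set.

\begin{definition}
The action is \textbf{finitely contracting} if there is a finite set $A\subseteq Y$, called a \textbf{contracting set}, such that for every open $O\supseteq A$ some $h\in G$ satisfies $h(Y\setminus O)\subseteq O$.
\end{definition}

In a CO-transitive action, each singleton is a contracting set.
The next result is a variant of a proposition in \cite[Section 3]{Gil}.

\begin{proposition}\label{PROP contraction}
If some element of $G$ acts as a homeomorphism of Thompson type and of infinite order, then the action is finitely contracting.
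\end{proposition}

\begin{proof}
Take $f,Q,E$ as in Definition \ref{DEF type} for this element.
As $Q\neq\emptyset$, finitely many translates $Q_1,\dots,Q_k$ of $Q$ cover $Y$.
Let $f_j$ and $E_j$ be the corresponding conjugates of $f$ and translates of $E$.
Put $A=E_1\cup\dots\cup E_k$ and let $O\supseteq A$ be open.

Starting from $h_0=1$, we construct $h_j\in G$ that maps both $A$ and $(Q_1\cup\dots\cup Q_j)\setminus O$ into $O$.
The set $O'=h_{j-1}^{-1}(O)$ is a neighborhood of $A$, and
\[
K=(Q_j\setminus O)\cup\big((A\cap Q_j)\setminus E_j\big)
\]
is a compact subset of $Q_j\setminus E_j$.
So $f_j^n(K)\subseteq O'$ for some $n$.
The remaining points of $A$ and of $(Q_1\cup\dots\cup Q_j)\setminus O$ are fixed by $f_j$ and already lie in $O'$.
Thus $h_j=h_{j-1}f_j^n$ is as required, and in the end $h_k(Y\setminus O)\subseteq O$.
\end{proof}

\subsection{Twin points}

A minimal action on the circle without invariant measures is a finite cover of a CO-transitive one (\cite{Ghy}).
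The following relation will stand in for the fibers of that cover.

\begin{definition}
For a finite set $\Sigma\subseteq G$, let
\[
R_\Sigma=\{(x,y)\in Y^2\mid gy\in\Sigma gx\text{ for all }g\in G\}.
\]
Let $R$ be the union of all the $R_\Sigma$.
We call $x$ and $y$ \textbf{twins} if $(x,y)\in R$.
\end{definition}

Each $R_\Sigma$ is closed and $G$-invariant.
Considering the finite sets $\{1\}$, $\Sigma^{-1}$ and $\Sigma'\Sigma$, one sees that $R$ is an equivalence relation.

\begin{lemma}\label{LEM twins}
If the action is finitely contracting, then $R$ is closed and its classes are finite.
\end{lemma}

\begin{proof}
Let $\Delta$ be the diagonal of $Y^2$.
We first check that $R_\Sigma\setminus\Delta$ is closed.
The set $Z$ of those $x$ for which $(x,x)$ is in the closure of $R_\Sigma\setminus\Delta$ is closed and invariant.
If $x\in Z$, there are $s\in\Sigma$ and $x_n\to x$ with $sx_n\neq x_n$ and $sx_n\to x$.
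Then $x$ is on the boundary of the closed set $\Fix(s)$.
So $Z$ is nowhere dense, and by minimality it is empty.
By compactness, there is $\varepsilon_\Sigma>0$ such that distinct $R_\Sigma$-related points are at distance at least $\varepsilon_\Sigma$.

Let $A$ be a contracting set and let $P$ be a finite set of mutual twins, say $P^2\subseteq R_\Sigma$.
By Neumann's Lemma we may translate $P$ off $A$.
Pick $0<\eta<\varepsilon_\Sigma/2$ such that the open $\eta$-neighborhood $O$ of $A$ misses $P$.
Then a translate of $P$ lies in $O$, and has at most one point in each ball of radius $\eta$.
Hence every class has at most $|A|$ points.

Now let $P=\{x_1,\dots,x_d\}$ be a class of the largest size, with $P^2\subseteq R_\Sigma$.
Given $x\in Y$, choose $g_n\in G$ such that $g_nx_1\to x$ and every sequence $g_nx_i$ converges.
The limits are $d$ distinct points that are $R_\Sigma$-related to $x$, so they make up the whole class of $x$.
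Therefore $R=R_\Sigma$.
\end{proof}

\section{Wandering Sets}

Following \cite{GGJ}, a set $W$ is \textbf{weakly $g$-wandering} if each power of $g$ either fixes $W$ pointwise or maps $W$ to a set disjoint from $W$.

\begin{definition}
A homeomorphism $g$ of $Y$ is \textbf{tame} if every non-empty open set contains a non-empty open weakly $g$-wandering set.
\end{definition}

In this Section we prove that tame elements have conjugates for which very large sets are weakly wandering up to twins.

\begin{proposition}\label{PROP wandering}
Let $A$ be a contracting set, let $O$ be an open set containing a translate of $A$ and let $g\in G$ be tame.
Then $g$ has a conjugate $\gamma$ in $G$ with the following property: for all $x\in Y$ and $n\in\Z$, if $x$ and $\gamma^nx$ both lie outside $O$, then they are twins.
\end{proposition}

\subsection{Tame elements}

\begin{lemma}\label{LEM tame}
Every homeomorphism $g$ of $Y$ of Thompson type is tame.
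\end{lemma}

\begin{proof}
Let $f=g^m$, $Q$ and $E$ be as in Definition \ref{DEF type}.
Then $\Fix(f)=(Y\setminus Q)\cup E$, and the interior of this set is $Y\setminus Q$ because $Y$ has no isolated points.
So $g$ preserves $Q$ and $E$.

Let $x\in Q\setminus E$ and let $K\subseteq Q\setminus E$ be a compact neighborhood of $x$.
Applying the definition to $K\cup g(K)\cup\dots\cup g^{m-1}(K)$, we see that $g^n(K)$ meets $K$ for only finitely many $n$.
In particular $x$ is not periodic, so a smaller neighborhood of $x$ is disjoint from its images under all $g^n$ with $n\neq0$.

Next, let $x\in Y\setminus Q$ avoid the boundaries of the sets $\Fix(g^k)$ for $0<k<m$.
A small neighborhood of $x$ is fixed pointwise by $g^m$, and each of these $g^k$ either fixes it pointwise or moves it off itself.
So it is weakly $g$-wandering.
The points of these two kinds form a dense set.
\end{proof}

\begin{lemma}\label{LEM return}
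If $g$ is tame, then there is a dense open set $D\subseteq Y$ with the following property.
For all $x,y\in D$ there are open sets $W\ni x$ and $W'\ni y$ and an integer $k$ such that $g^nz=g^kz$ whenever $z\in W$ and $g^nz\in W'$.
\end{lemma}

\begin{proof}
Take a maximal family of non-empty open weakly $g$-wandering sets $U_i$ such that the sets $\bigcup_n g^n(U_i)$ are pairwise disjoint, and let $D$ be the union of the latter.
It is dense by maximality.
If $x\in g^a(U_i)$ and $y\in g^b(U_j)$, take these two sets as $W$ and $W'$ and let $k=b-a$.
Suppose that $z\in W$ and $g^nz\in W'$.
Then $i=j$ and $g^{n+a-b}(U_i)$ meets $U_i$, so $g^{n+a-b}$ fixes $g^{-a}z$.
This says that $g^nz=g^kz$.
\end{proof}

\subsection{Generic finite sets}

We recall a standard fact.
If $\pi\colon M\to M'$ is a continuous equivariant map between minimal compact $G$-spaces and $Z\subseteq M'$ is closed and nowhere dense, then so is $\pi^{-1}(Z)$.
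Otherwise finitely many translates of $\pi^{-1}(Z)$ would cover $M$, and then finitely many translates of $Z$ would cover $M'$.

\begin{proof}[Proof of Proposition \ref{PROP wandering}]
Translates of contracting sets are contracting, so we assume that $A=\{a_1,\dots,a_d\}\subseteq O$.
Let $M$ be a minimal set in the orbit closure of $(a_1,\dots,a_d)\in Y^d$.
Its projection $M_{ij}\subseteq Y^2$ to the coordinates $i$ and $j$ (possibly equal) is also minimal.
For $k\in\Z$ consider the sets
\[
\Gamma_{ijk}=\{(x,y)\in M_{ij}\mid y=g^kx\},\qquad T_k=\{z\in Y\mid(z,g^kz)\in R\}.
\]
They are closed, the second by Lemma \ref{LEM twins}.
Let $D$ be given by Lemma \ref{LEM return}.
By the fact above and Baire's Theorem, there is $(b_1,\dots,b_d)\in M$ such that, for all $i,j,k$:
\begin{enumerate}
\item $b_i\in D$;
\item $(b_i,b_j)$ is not on the boundary of $\Gamma_{ijk}$ in $M_{ij}$;
\item $b_i$ is not on the boundary of $T_k$ in $Y$.
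\end{enumerate}

We claim that there are open sets $W_i\ni b_i$ such that $z$ and $g^nz$ are twins whenever $z\in W_i$ and $g^nz\in W_j$.
This property survives shrinking, so we can treat one ordered pair $(i,j)$ at a time.
By (1) we may assume that, for a fixed $k$, we have $g^nz=g^kz$ for all such $z$ and $n$.

If $g^kb_i\neq b_j$, we shrink the neighborhoods until $g^k(W_i)\cap W_j=\emptyset$, and then there is nothing to check.
If $g^kb_i=b_j$, then by (2) the set $\Gamma_{ijk}$ has non-empty interior in $M_{ij}$, so finitely many of its translates cover $M_{ij}$.
Each translate lies in the graph of a conjugate of $g^k$.
Since $M_{ij}$ is invariant, it is contained in $R_\Sigma$, where $\Sigma$ is the finite set of these conjugates.
Hence $b_i\in T_k$, and (3) allows us to take $W_i\subseteq T_k$.
This proves the claim.

Let $W=W_1\cup\dots\cup W_d$.
As $(b_1,\dots,b_d)$ is in the orbit closure of $(a_1,\dots,a_d)$, some $v\in G$ maps $A$ into $W$.
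Applying the contraction to $O\cap v^{-1}(W)$, we find $h\in G$ with $vh(Y\setminus O)\subseteq W$.
Put $\gamma=g^{vh}$.
If $x$ and $\gamma^nx$ lie outside $O$, then $z=vhx$ and $g^nz=vh\gamma^nx$ lie in $W$.
They are twins by the claim, and so are $x$ and $\gamma^nx$ because $R$ is invariant.
\end{proof}

\section{Proof of the Main Theorem}

We first obtain a criterion that makes no reference to rearrangements.

\begin{theorem}\label{THM criterion}
Let $G$ have a minimal and finitely contracting action on an infinite compact metrizable space $Y$.
If $g_1,g_2,\dots\in G$ are tame, then they have conjugates $\gamma_1,\gamma_2,\dots$ that generate a subgroup of infinite index.
In particular, if $G$ is countable and all its elements are tame, then $G$ is not invariably generated.
\end{theorem}

\begin{proof}
Let $\rho\colon Y\to\overline{Y}=Y/R$ be the quotient map.
By Lemma \ref{LEM twins}, the space $\overline{Y}$ is infinite, compact and metrizable, and $G$ acts minimally on it.

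Let $A\subseteq Y$ be a contracting set.
By Neumann's Lemma there are pairwise disjoint translates $A_n=u_n\rho(A)$, for $n\geq0$.
Pass to a subsequence along which $u_n\rho(a)$ converges for every $a\in A$, and discard the finitely many $A_n$ that contain one of the limits.
Now $\bigcup_nA_n$ is a discrete subspace of a metrizable space, so there are pairwise disjoint open sets $O_n\supseteq A_n$.
For $n\geq1$, Proposition \ref{PROP wandering} applied to $\rho^{-1}(O_n)$ gives a conjugate $\gamma_n$ of $g_n$ such that
\begin{equation}\label{EQ pingpong}
y\in\overline{Y}\setminus O_n\ \text{ and }\ \gamma_n^ky\neq y\quad\Longrightarrow\quad\gamma_n^ky\in O_n.
\end{equation}

Let $H=\langle\gamma_n\mid n\geq1\rangle$.
We argue as in \cite[Lemma 18]{GGJ}.
Suppose that two distinct points of $O_0$ are in the same $H$-orbit, and join them by a chain $y_0,\dots,y_m$ with $y_j=\gamma_{n_j}^{k_j}y_{j-1}$ and with $m$ as small as possible.
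Then $y_j\neq y_{j-1}$ and $n_j\neq n_{j+1}$, so \eqref{EQ pingpong} gives $y_j\in O_{n_j}$ by induction.
This contradicts $y_m\in O_0$.

Any $G$-orbit is dense in $\overline{Y}$, which has no isolated points, so it has infinitely many points in $O_0$.
It therefore splits into infinitely many $H$-orbits, and $H$ has infinite index.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{THM main}]
Let $G\leq G_\mathcal{X}$ be IG.
Every minimal set in $X$ is the image of a minimal set in $\Omega$, so it suffices to prove the statement for a minimal set $\Lambda\subseteq\Omega$.
We may assume that $\Lambda$ is infinite, so that it has no isolated points.

By Lemmas \ref{LEM type} and \ref{LEM tame}, every element of $G$ is of Thompson type and tame on $\Lambda$.
If one of them had infinite order on $\Lambda$, then the action would be finitely contracting by Proposition \ref{PROP contraction}, contradicting Theorem \ref{THM criterion}.
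So the image of $G$ in $\Homeo(\Lambda)$ is a torsion group, and it is locally finite by Lemma \ref{LEM torsion}.
\end{proof}

Corollary \ref{COR dynamical} follows at once: a locally finite group is torsion, it is amenable, and it is finite if finitely generated.

\begin{proof}[Proof of Corollary \ref{COR algebraic}]
We use the action on $\Omega$, for which the Main Theorem was just proved.

(1) Suppose that $G$ is finitely generated and that no finite index subgroup maps onto $\Z$.
Each minimal set $\Lambda$ is finite, so its pointwise stabilizer $K_\Lambda$ is a finitely generated normal subgroup of finite index.
For $x\in\Lambda$ the homomorphism $\lambda(\cdot,x)\colon K_\Lambda\to\Z$ vanishes, so each generator of $K_\Lambda$ is the identity near $\Lambda$.
Thus the interior $O_\Lambda$ of $\Fix(K_\Lambda)$ is an invariant open set containing $\Lambda$.
The complement of $\bigcup_\Lambda O_\Lambda$ is closed and invariant and contains no minimal set, so it is empty.
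Finitely many $O_\Lambda$ then cover $\Omega$, and the corresponding $K_\Lambda$ intersect trivially.
Hence $G$ is finite.

(2) Suppose that $G$ is simple and not locally finite.
Then every minimal set is a fixed point.
Take $x\in\Omega$ not fixed by $G$ and a fixed point $p$ in the closure of its orbit.
The homomorphism $\lambda(\cdot,p)$ vanishes, so each element of $G$ is the identity near $p$, and hence fixes a point of the orbit of $x$.
The stabilizer of $x$ is then a proper subgroup meeting every conjugacy class, which is impossible.
\end{proof}

\begin{remark}\label{RMK Rover}
The same proof shows that any countable IG group of homeomorphisms of Thompson type acts on each minimal set through a torsion group.
This applies to the countable subgroups of a R\"over--Nekrashevych group $V_d(K)$ (\cite{Rov,Nek}) whenever the self-similar group $K$ is torsion.
Indeed, in the proof of Lemma \ref{LEM type}, a power of $g$ preserves each cone of depth $N$ in $P$ and acts on it as an element of $K$.
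Theorem \ref{THM examples}(1) shows that the assumption on $K$ cannot be dropped.
\end{remark}

\section{CO-Transitive Groups that are Invariably Generated}

Here we prove Theorem \ref{THM examples}.
Both examples contain a minimal homeomorphism, which has no non-empty open weakly wandering set.

\subsection{A generation criterion}

Let $\Cant$ be a Cantor set and let $H\leq\Homeo(\Cant)$.
The \textbf{full group} $[[H]]$ consists of the homeomorphisms that agree near each point with some element of $H$.
For a clopen set $U$, let $H_U$ be the pointwise stabilizer of $\Cant\setminus U$ in $H$.
When $U\neq\Cant$, its elements are said to have \textbf{small support}.

We call a non-empty clopen set $U$ \textbf{good} if $H_U$ is CO-transitive on $U$.
The $H$-translates of a good set are good.
So, if $H$ is CO-transitive and has a proper good set, then every proper compact set lies in a proper good set.

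If all non-empty clopen sets are good, then $H$ is \textbf{vigorous} in the sense of Bleak, Elliott and Hyde.
We use two results stated in \cite[Section 1.3]{BEH}.
First, full groups are generated by their elements of small support.
Second, a vigorous group $H$ that is generated by its elements of small support is \emph{approximately full}: if a homeomorphism agrees with an element of $H$ on each piece of a clopen partition, and one piece is chosen, then it agrees outside that piece with a single element of $H$.

\begin{proposition}\label{PROP generation}
Suppose that $H$ is CO-transitive, that it is generated by its elements of small support and that its good sets form a basis of the topology.
Then $H$ contains the commutator subgroup of $G=[[H]]$.
\end{proposition}

\begin{proof}
We first show that the union $W$ of two good sets $W_1$ and $W_2$ is good.

Suppose that $I=W_1\cap W_2$ is non-empty.
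Let $K\subsetneq W$ be compact and let $O\subseteq W$ be open and non-empty.
Since $H_W$ can move any point of $W$ into $I$, we may assume that $K$ misses a point of $I$ and that $O$ meets $I$.
Some element of $H_{W_1}$ maps $K\cap W_1$ into a proper clopen subset of $I$.
The image of $K$ is then a proper compact subset of $W_2$, which $H_{W_2}$ can map into $O$.

Suppose instead that $W_1$ and $W_2$ are disjoint.
Take a proper good set $B\supseteq\Cant\setminus W_1$, and then a proper good set $D$ containing $\Cant\setminus B$ and a point of $B$.
As $D\cap B$ is a proper subset of $B$, some $h\in H_B$ maps it into $W_2$.
The good set $h(D)=(\Cant\setminus B)\cup h(D\cap B)$ lies in $W$ and meets both $W_1$ and $W_2$.
Applying the previous case twice, we see that $W$ is good.

Hence $H$ is vigorous, and so it is approximately full.
Let $K$ be a proper clopen set and let $g_1,g_2\in G_K$.
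Choose disjoint non-empty clopen sets $S_1,S_2\subseteq\Cant\setminus K$ and elements $h_i\in H$ that agree with $g_i$ outside $S_i$.
Then $h_i$ is the product of $g_i$ and a homeomorphism supported in $S_i$, so $[g_1,g_2]=[h_1,h_2]\in H$.
Thus $H$ contains the normal subgroup $G_0$ of $G$ generated by all the groups $[G_K,G_K]$.

It remains to see that $G/G_0$ is abelian.
Fix $z\in\Cant$.
Given $g\in G_K$, choose a clopen set $L$ with $K\subsetneq L\subsetneq\Cant$ and $u\in H_L$ with $z\notin u(K)$.
Then $ugu^{-1}$ is congruent to $g$ modulo $G_0$ and is the identity near $z$.
So $G/G_0$ is generated by the images of elements that are the identity near $z$, and any two of these lie in a common $G_K$.
\end{proof}

\subsection{North-south elements}

A homeomorphism $c$ is \textbf{north-south on} a clopen set $U$, with distinct \textbf{poles} $p,q\in U$, if it is the identity outside $U$, it fixes $p$ and $q$, and $c^n\to p$ uniformly on compact subsets of $U\setminus\{q\}$ as $n\to+\infty$.
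Then $c^{-1}$ is north-south with the poles exchanged.

If $c\in H$ and $H_U$ is minimal on $U$, then $U$ is good: move the compact set off $q$, move the open set over $p$, and apply a power of $c$.

Given a continuous pseudometric $\delta$ on $\Cant$, we call a point $x$ \textbf{regular} if the open $\delta$-balls $B(x,\varepsilon)$ form a neighborhood basis at $x$.

\begin{lemma}\label{LEM good}
Suppose that $H$ is CO-transitive, preserves the set of regular points and contains a minimal homeomorphism $r$ that preserves $\delta$.
If some $c\in H$ is north-south on $U\neq\Cant$ with regular poles $p,q$, then $U$ is good.
\end{lemma}

\begin{proof}
Let $Z\subseteq U$ be non-empty, closed and $H_U$-invariant.
We must show that $Z=U$.
Being $c$-invariant, $Z$ contains a pole $z$.
Choose in turn $\varepsilon>0$, $h\in H$ and $0<\eta<\varepsilon$ such that
\[
B(z,2\varepsilon)\subseteq U,\qquad h(U)\subseteq B(z,\varepsilon/2),\qquad B(hp,\eta)\subseteq h(U\setminus\{q\}).
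\]
Let $u=r^kh$, where $k$ is any integer with $up\in B(z,\eta)$.
Then $u(U)\subseteq B(up,\varepsilon)\subseteq U$ and $z\in u(U\setminus\{q\})$.
So $ucu^{-1}\in H_U$, and the iterates of $z$ under this element converge to $up$.
Hence $up\in Z$.
These points are dense in $B(z,\eta)$ because $r$ is minimal, so $Z\supseteq B(z,\eta)$.
Every point of $U$ except the other pole enters this ball under a power of $c$, and therefore $Z=U$.
\end{proof}

Below, $N$ denotes the normal subgroup of $H$ generated by the elements of small support.
Note that an element of $H$ belongs to $N$ as soon as it agrees with an element of $N$ on a non-empty open set.

\subsection{The adding machine}

Identify $\Cant=\{0,1\}^{\mathbb{N}}$ with the ring $\Z_2$ of $2$-adic integers, and let $\delta$ be the $2$-adic metric.
The R\"over--Nekrashevych group $G$ of the adding machine $a(x)=x+1$ consists of the homeomorphisms that are locally of the form $x\mapsto2^kx+b$, with $k\in\Z$ and $b\in\Z[1/2]$.

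It is generated by the perfect group $V$ together with the copies of $a$ supported on proper cones.
These copies are conjugate under $V$, and $a$ is the product of one of them with an element of $V$.
Hence the image of $a$ generates $G/[G,G]$.

\begin{proof}[Proof of Theorem \ref{THM examples}(1)]
Let $c_1\in V$ be given by $0\xi\mapsto00\xi$, $10\xi\mapsto01\xi$, $11\xi\mapsto1\xi$, and let $c_2$ be its copy on the cone $2\Z_2$.
They are north-south on $\Cant$ and on $2\Z_2$ respectively, and equal $x\mapsto2x$ near their attracting pole $0$.
We show that $\{a,c_1,c_2\}$ invariably generates $G$.
After a simultaneous conjugation, it suffices to consider $H=\langle a,c_1^{g_1},c_2^{g_2}\rangle$ with $g_1,g_2\in G$.

The group $H$ is minimal and contains an element that is north-south on $\Cant$, so it is CO-transitive.
The $G$-orbit of $0$ is $\Z[1/2]\cap\Z_2=\Z$.
Conjugating $c_2^{g_2}$ by a power of $a$, we therefore obtain $c\in H$ that is north-south on a proper clopen set $U$ and equals $x\mapsto2x$ on a cone $O=2^m\Z_2$.

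\emph{Good sets.}
By Lemma \ref{LEM good}, $U$ is good.
Map it into $O$ and then translate by a suitable element of $2^m\Z$, to get a good set $U'$ with $0\in U'\subseteq O$.
The good sets $a^tc^k(U')=t+2^kU'$, for $t\in\Z$ and $k\geq0$, form a basis.

\emph{The full group.}
Conjugating $c^{\pm1}$ by powers of $a$ and composing, we find elements of $H$ with any prescribed slope $2^k$ at any prescribed point.
If $g\in G$ and $h\in H$ have the same slope at $x$, then $gh^{-1}$ is a translation by an integer near $hx$.
So $[[H]]=G$.

\emph{Small supports.}
For $t=2^m$, the element $ca^tc^{-1}a^{-t}\in N$ agrees with $a^t$ on $t+2O$, so $a^t\in N$.
Let $h\in H$.
Some proper good set contains $0$ and $h(0)$, so there is $u\in N$ such that $b=uh(0)$ lies in $O\cap\Z=2^m\Z$.
Near $0$, the element $uh$ agrees with $a^bc^k\in N$ for some $k$.
Hence $h\in N$.

By Proposition \ref{PROP generation}, $H$ contains $[G,G]$.
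It also contains $a$, so $H=G$.
\end{proof}

\subsection{The golden ratio group}

Let $\tau=(\sqrt5-1)/2$, so that $\tau^2+\tau=1$.
Let $\Cant$ be the Cantor set obtained from $\mathbb{R}/\Z$ by splitting each point $b\in\Z[\tau]/\Z$ into two points $b^-$ and $b^+$.
By an \emph{interval} we mean a clopen arc $[b_1^+,b_2^-]$.
The group $G=V_\tau$ of \cite{BNR} is the group of homeomorphisms of $\Cant$ that are locally of the form $x\mapsto\tau^kx+b$, with $k\in\Z$ and $b\in\Z[\tau]$.
Let $\delta$ be the distance pulled back from the circle.
The regular points are those that were not split, and $G$ preserves this set.

Any two intervals are related by a piecewise affine bijection of the above form.
Indeed, if $0<\ell\in\Z[\tau]$, then $\tau^{-n}\ell$ tends to $+\infty$ while its Galois conjugate tends to $0$, so its coordinates in the basis $1,\tau$ are eventually positive.
Thus each interval splits into pieces whose lengths are powers of $\tau$, and the relation $\tau^k=\tau^{k+1}+\tau^{k+2}$ lets us equalize the numbers of pieces.

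\begin{proof}[Proof of Theorem \ref{THM examples}(2)]
Write $r_t$ for the rotation by $t\in\Z[\tau]$, and let $r=r_{2\tau}$.
It is minimal and preserves $\delta$.
It is a square, so it lies in the index two subgroup $[G,G]$.
Its powers are the rotations $r_t$ with $t\in L=\Z+2\Z[\tau]$.

The contractions $\varphi(x)=\tau^3x+\tau^2$ and $\psi(x)=\tau^4x+\tau^2$ fix the regular points $1/2$ and $1/\sqrt5$, respectively.
Take small disjoint intervals $I$ and $J$ around these points.
Let $c_0\in G$ equal $\varphi$ on $I$ and $\psi^{-1}$ on $\psi(J)$, map $J\setminus\psi(J)$ onto $I\setminus\varphi(I)$, and fix everything else.
Then $c_0$ is north-south on $I\cup J$.

We claim that $H=\langle r,c\rangle$ contains $[G,G]$ for every conjugate $c$ of $c_0$ in $G$.
Such a $c$ is north-south on a proper clopen set $U$, with regular poles $p$ and $q$, where its slopes are $\tau^3$ and $\tau^{-4}$.

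\emph{CO-transitivity.}
Let $s\neq1$ be a power of $r$ whose angle is so small that $s^{-1}p\in U\setminus\{q\}$ and $sq\in U$.
Put $W_j=U\cup s(U)\cup\dots\cup s^j(U)$.
We show by induction that $H_{W_j}$ can map any compact $K\subseteq W_j\setminus\{q\}$ into any neighborhood of $s^jp$.
For $j=0$ we use a power of $c$.
For $j\geq1$, the open set $O=s^j(U\setminus\{q\})$ contains $s^{j-1}p$, and it contains $K\setminus W_{j-1}$ because $s^jq\in W_{j-1}$.
So by induction an element of $H_{W_{j-1}}$ maps $K$ into $O$, and we follow it by a power of $s^jcs^{-j}$.
As $s$ is minimal, $W_j=\Cant$ for some $j$.
Since $p$ and $q$ have dense orbits, $H$ is CO-transitive.

\emph{The full group.}
Conjugates of $c^{\pm1}$ by powers of $r$ realize the slopes $\tau^{\pm3}$ and $\tau^{\pm4}$ at every point.
So $H$ realizes every slope $\tau^k$ at every point.
Let $h\in H$ be affine with slope $\tau^{-1}$ on an interval, and let $t\in1+2\Z[\tau]$ be close to $0$.
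Then $h^{-1}r_th$ agrees with $r_{\tau t}$ on a subinterval.
Conjugating by powers of $r$ gives $r_{\tau t}\in[[H]]$.
Since $\tau t$ and $L$ generate $\Z[\tau]$ additively, $[[H]]$ contains all the rotations in $G$.
Two elements of $G$ with the same slope at a point differ near it by such a rotation, so $[[H]]=G$.

\emph{Good sets.}
By Lemma \ref{LEM good}, $U$ is good, so there are good sets $U_n$ contained in intervals whose lengths tend to $0$.
Rotating them by powers of $r$, we obtain a neighborhood basis at any regular point.
The leftmost point of $U_n$ has the form $b^+$, and $\langle r\rangle$ has two orbits on such points.
After rotating and passing to a subsequence, the $U_n$ have the same leftmost point, and they form a neighborhood basis there.
Since $[[H]]=G$, the group $H$ is transitive on the points $b^+$, so each of them has a basis of good neighborhoods.
The points $b^-$ are handled symmetrically.

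\emph{Small supports.}
We have $c\in N$.
For $t\in L$ close to $0$, the element $cr_tc^{-1}r_t^{-1}\in N$ agrees near $p$ with the rotation by $(\tau^3-1)t=(2\tau-2)t\in L$.
So this rotation lies in $N$.
The dense subgroup $L$ of $\mathbb{R}$ is generated by its elements close to $0$, so the same holds for every $t\in L$.
Taking $t=1$ gives $r\in N$, and thus $H=N$.

The claim now follows from Proposition \ref{PROP generation}.
Finally, $G$ is CO-transitive and generated by elements of small support, so some $k\in G\setminus[G,G]$ is supported in $I\setminus\varphi(I)$.
The element $kc_0$ also fits the description of $c_0$.
We may therefore choose $c_0$ inside or outside $[G,G]$, and then $\{r,c_0\}$ invariably generates $[G,G]$ or $G$, respectively.
\end{proof}

\end{document}
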